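# A short proof of the isospectrality theorem for pseudo H-type nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Furutani, Iwasaki and Laaroussi used Clifford modules to construct pairs, and arbitrarily large families, of non-diffeomorphic nilmanifolds that are isospectral for both the sub-Laplacian and the Laplacian. We give a short proof that uses neither the Beals–Gaveau–Greiner formula nor the classification of pseudo H-type algebras. The spectrum depends only on the squares of the structure matrices, an orbit count makes these squares equal, and one trace distinguishes the fundamental groups. We also show that the lattices must in general be chosen compatibly.

## 1. The theorem

Let $r,s\ge0$ and $d=r+s\ge1$. Put $\varepsilon_k=1$ for $k\le r$ and $\varepsilon_k=-1$ for $r<k\le d$. An *admissible module of signature $(r,s)$* [4] is a real vector space $V$ of dimension $n>0$ with a nondegenerate symmetric form $\langle\,,\rangle$ and skew-adjoint operators $J_1,\dots,J_d$ such that
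$$J_kJ_l+J_lJ_k=-2\varepsilon_k\delta_{kl}.$$
It is *minimal* if $n$ is as small as possible. We write $\overline V$ for $V$ with its form negated. An *integral basis* is a basis $X=\{X_i\}$ such that $\langle X_i,X_j\rangle=\pm\delta_{ij}$ and every $J_k$ permutes the set $\pm X$.

Use such a basis to identify $V$ with $\mathbb R^n$, and put $[x,y]=(\varepsilon_k\langle J_kx,y\rangle)_k\in\mathbb R^d$. Let $G=\mathbb R^n\times\mathbb R^d$ with the product
$$(x,u)(y,w)=(x+y,\;u+w+\tfrac12[x,y]).$$
The *pseudo H-type nilmanifold* is $M(V)=\Gamma\backslash G$, where $\Gamma=\mathbb Z^n\times\frac12\mathbb Z^d$. Viewing the $X_i$ as left-invariant fields, its sub-Laplacian and Laplacian are
$$\Delta_{\rm sub}=-\tfrac12\sum X_i^2,\qquad \Delta=\Delta_{\rm sub}-\tfrac12\sum\partial_{u_k}^2 .$$
*Isospectral* will mean isospectral for both operators.

For $z=(\mu,\nu)\in\mathbb R^r\times\mathbb R^s$, define the skew matrix $\Omega(z)=\sum z_k\Omega_k$ by $z\cdot[x,y]=x\cdot\Omega(z)y$. The $\Omega_k$ have integer entries. Put $\varphi(a)=a/\sinh a$, with $\varphi(0)=1$.

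**Theorem.**

**(a)** *For every integral basis, $\Delta_{\rm sub}=\bigoplus_{z\in\mathbb Z^d}H_z$ and $\Delta=\bigoplus_{z\in\mathbb Z^d}(H_z+8\pi^2|z|^2)$, where*
$$\operatorname{tr}e^{-tH_z}=\frac{\big[\varphi(2\pi t(|\mu|+|\nu|))\,\varphi(2\pi t(|\mu|-|\nu|))\big]^{n/4}}{(2\pi t)^{n/2}}\sum_{\ell\in\mathbb Z^n\cap\ker\Omega(z)}e^{-|\ell|^2/2t}.$$

**(b)** *One can choose an integral basis in every admissible module of signature $(r,s)$ or $(s,r)$ so that modules of equal dimension give isospectral manifolds. With these bases, multiplying the dimension by $k$ raises each $\operatorname{tr}e^{-tH_z}$ to the $k$-th power. If $rs=0$ or $\{r,s\}=\{3,1\}$, every choice of bases works.*

**(c)** *Let $r\equiv3\pmod4$, $s\ne r$, and $r-s\equiv0,1,2$ or $4\pmod8$. Then minimal modules $V,U$ of signatures $(r,s),(s,r)$ have equal dimension. The isospectral manifolds $M(V),M(U)$ given by (b) are not homotopy equivalent.*

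**(d)** *Let $r\equiv3\pmod4$, let $V$ be minimal of signature $(r,s)$, and let $k\ge1$. The isospectral manifolds $M(V^{k-j}\oplus\overline V^{\,j})$, $0\le j\le k/2$, given by (b) are pairwise not homotopy equivalent.*

Part (c) gives a pair of dimension $12$ for $(r,s)=(3,1)$. Part (d), with $k=2m$, gives $m+1$ manifolds of dimension $8m+3$ for $(3,0)$, and of dimension $16m+4$ for $(3,1)$.

### Previous work

These are the main results of Bauer, Furutani, Iwasaki and Laaroussi [1]. In the arXiv numbering, (a) and (b) correspond to §6.1 and Theorem 6.3, (c) contains Corollary 7.4, and (d) contains Corollaries 7.6 and 7.9.

Theirs is the only proof I know. It uses the Beals–Gaveau–Greiner heat kernel, a block-matrix analysis of $\Omega(z)$, the existence of integral bases [6, 7], Mal'cev rigidity, and the two-paper classification of pseudo H-type algebras by Furutani and Markina [8].

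For the Laplacian, the $11$-dimensional isospectral pair goes back to Gordon [10]. Gordon and Wilson [11] gave a general criterion in terms of the eigenvalues and kernel lattices of $\Omega(z)$; see [3, Proposition 3.4]. Applying it here would still leave the kernel lattices to be compared and the manifolds to be distinguished.

### What is new

1. We never compute the kernel lattices in the proof of the theorem. Instead we construct bases in which the matrices $\Omega(z)^2$ are *equal* for all modules of a given dimension (Lemmas 2 and 3). The construction is uniform in $(r,s)$ and also proves that integral bases exist.
2. One continuity argument (Lemma 4) replaces the classification [8].
3. We correct the treatment of lattices. The paper [1] notes that integral bases are not unique, but obtains a trace formula independent of the basis. Section 6 shows that the spectrum does depend on it. Theorem 6.3 and Corollary 7.4 of [1] are therefore false if read as statements about arbitrary bases, and the choice in (b) cannot be dropped.

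Beyond standard facts about the heat equation, the only outside input is the classical table of real Clifford algebras. It is used only for the equality of dimensions in (c).

Several ingredients have precedents, though all are proved here. Lemma 1 is the trace formula of Bauer, Furutani and Iwasaki (see [1, §3]). Changing $\Omega(z)$ while keeping its square is a feature of Szabó's $\sigma$-deformations [14]. Generating a basis from a common eigenvector of commuting involutions is the method of [7, 9]. The symmetric form in Lemma 4 appears in work of Cortés [5]; see also [2, 12]. For $s=0$, its trace is used as an isometry invariant in [3].

## 2. One set of relations for both signatures

In a module of signature $(s,r)$, list the $r$ generators with $\varepsilon_k=-1$ first. This only permutes the central coordinates. The two signatures now differ by negating every $\varepsilon_k$.

Every admissible module has a Euclidean product for which the $J_k$ are orthogonal and $\langle x,y\rangle=x\cdot\tau y$, with $\tau$ an orthogonal involution. If an integral basis is given, declare it orthonormal. In general, average a Euclidean product over the finite group generated by the $J_k$ to get $(\,,)$, and write $\langle x,y\rangle=(x,Ny)$. Skew-adjointness gives $NJ_k=\varepsilon_kJ_kN$, so $|N|=\sqrt{N^2}$ commutes with every $J_k$. Take $x\cdot y=(x,|N|y)$ and $\tau=|N|^{-1}N$.

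In either case $\tau J_k=\varepsilon_kJ_k\tau$, and hence
$$\Omega_k=-J_k\tau,\qquad \Omega_k\Omega_l=\varepsilon_lJ_kJ_l. \tag{1}$$
Write $P_i=\Omega_i$ for $i\le r$ and $Q_j=\Omega_{r+j}$ for $j\le s$. These operators are orthogonal and satisfy the following relations.

- Each squares to $-1$. Distinct $P$'s anticommute, distinct $Q$'s anticommute, and each $P_i$ commutes with each $Q_j$.
- In signature $(r,s)$, $\tau$ commutes with the $P$'s and anticommutes with the $Q$'s. In signature $(s,r)$ it does the opposite.

Conversely, orthogonal operators with these relations define an admissible module by (1).

The first set of relations does not depend on the signature. It makes $V$ a module over the ordinary tensor product $\mathrm{Cl}_r\otimes\mathrm{Cl}_s$, where $\mathrm{Cl}_r$ is the Clifford algebra on $r$ generators of square $-1$.

Write $\Omega(z)=P(\mu)+Q(\nu)$. Then
$$-\Omega(z)^2=|\mu|^2+|\nu|^2-2P(\mu)Q(\nu). \tag{2}$$
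The symmetric operator $P(\mu)Q(\nu)$ has square $|\mu|^2|\nu|^2$ and anticommutes with $\tau$. Therefore
$$-\Omega(z)^2\ \text{ has the eigenvalues }\ (|\mu|\pm|\nu|)^2,\ \text{ each } n/2 \text{ times}. \tag{3}$$

## 3. The spectrum depends only on $\Omega(z)^2$

Fourier expansion in $u$ splits $L^2(\Gamma\backslash G)$ into spaces of functions $e^{4\pi i z\cdot u}f(x)$, with $z\in\mathbb Z^d$. Put $B=\Omega(z)$ and
$$(T_yf)(x)=e^{2\pi i\,y\cdot Bx}f(x+y).$$
Invariance under $\Gamma$ means that $T_\ell f=f$ for all $\ell\in\mathbb Z^n$. On such $f$, the sub-Laplacian acts as
$$H_z=-\tfrac12\sum_j\big(\partial_j-2\pi i(Bx)_j\big)^2,$$
and the Laplacian acts as $H_z+8\pi^2|z|^2$. Thus $H_z$ is a nonnegative elliptic operator on a line bundle over $\mathbb R^n/\mathbb Z^n$, and its heat trace determines its spectrum.

**Lemma 1.** *With $A=2\pi\sqrt{-\Omega(z)^2}$,*
$$\operatorname{tr}e^{-tH_z}=(2\pi t)^{-n/2}\sqrt{\det\varphi(tA)}\sum_{\ell\in\mathbb Z^n\cap\ker A}e^{-|\ell|^2/2t}.$$
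*In particular, two manifolds with the same matrices $\Omega(z)^2$ are isospectral.*

*Proof.* On $\mathbb R^n$ we have
$$H_z=\big(-\tfrac12\nabla^2+\tfrac12|Ax|^2\big)+2\pi i\,Bx\cdot\nabla .$$
The harmonic oscillator in parentheses has Mehler's heat kernel with pole at $0$:
$$k_t(x)=(2\pi t)^{-n/2}\sqrt{\det\varphi(tA)}\;\exp\!\big(-\tfrac12\,x\cdot A\coth(tA)\,x\big).$$
Here $A\coth(tA)$ means $1/t$ on $\ker A$. One checks this formula by diagonalizing $A$ and differentiating.

The term $Bx\cdot\nabla$ kills $k_t$, because $B$ is skew and commutes with $A$. Also, $H_z$ commutes with every $T_y$. So the heat kernel of $H_z$ on $\mathbb R^n$ is $(T_{-y}k_t)(x)$, and by the method of images its heat kernel on the torus is $\sum_{\ell\in\mathbb Z^n}(T_\ell T_{-y}k_t)(x)$. At $y=x$ this equals
$$\sum_{\ell\in\mathbb Z^n}e^{4\pi i\,\ell\cdot Bx}\,k_t(\ell).$$
Integrating over $[0,1]^n$ leaves exactly the terms with $\ell\in\ker B=\ker A$. ∎

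Lemma 1 and (3) prove **(a)**.

## 4. Making the squares equal

Let $F$ be the group of the $2^{d+1}$ signed monomials in the generators $P_i,Q_j$ of $\mathrm{Cl}_r\otimes\mathrm{Cl}_s$. It acts orthogonally on modules of both signatures. Its elements square to $\pm1$, and they commute or anticommute with each other and with $\tau$.

Let $E\subset F$ consist of the monomials of even total degree. Let $E_0\subset E$ consist of those of even degree in the $P$'s and in the $Q$'s separately. In both signatures, $\tau$ commutes with $E_0$ and anticommutes with $E\setminus E_0$. Hence

$(*)$ the stabilizer in $E$ of an eigenvector of $\tau$ is a subgroup of $E_0$ not containing $-1$.

**Fix a subgroup $S\subset E_0$ that is maximal among those not containing $-1$.** Call an integral basis $X$ *adapted* to $S$ if every $F$-orbit in $\pm X$ contains a vector whose stabilizer in $E$ is $S$.

**Lemma 2.** *Every admissible module of either signature has an adapted integral basis.*

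*Proof.* An element of $E_0\setminus\{\pm1\}$ anticommutes with each generator occurring in it, so it has trace zero. The projection $|S|^{-1}\sum_{g\in S}g$ therefore has trace $n/|S|>0$. It commutes with $\tau$, so $S$ fixes some unit eigenvector of $\tau$. Among such vectors choose $v$ whose stabilizer $K$ in $F$ is largest. By $(*)$ and the maximality of $S$, we have $K\cap E=S$.

Suppose that $g\in F$ and $gv\cdot v>0$. Then $g$ is not skew, so $g^2=1$. Moreover, $g$ commutes with $\tau$ and with every element of $K$. Otherwise $v$ and $gv$ would lie in opposite eigenspaces of an orthogonal operator, and would be perpendicular. Hence $v+gv\ne0$ is an eigenvector of $\tau$ fixed by both $K$ and $g$. By the choice of $v$, we get $g\in K$.

Applying this to $\pm g$ shows that every $gv$ is either $\pm v$ or perpendicular to $v$. So $Fv$ is, up to signs, an orthonormal set of eigenvectors of $\tau$. By (1), the $J_k$ permute $Fv$. Its span is invariant under $F$ and $\tau$, and we repeat the construction in the orthogonal complement. ∎

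**Lemma 3.** *Let $X,X'$ be adapted bases of two modules of equal dimension, each of either signature. After reordering $X'$ and changing signs of its vectors, $\Omega(z)^2=\Omega'(z)^2$ for all $z$.*

*Proof.* Fix $a\in F\setminus E$, and consider the $E$-sets $Y=E/S$ and $Y^a=E/aSa^{-1}$. Every $F$-orbit in $\pm X$ has the form $Ev\cup Eav$, with $Ev\cong Y$ and $Eav\cong Y^a$.

If $Y\cong Y^a$, then $\pm X$ is a disjoint union of copies of $Y$. If not, $Ev$ and $Eav$ are always distinct, and $\pm X$ is a disjoint union of copies of $Y\sqcup Y^a$. In either case the $E$-set $\pm X$ is determined by its cardinality.

So there is an $E$-equivariant bijection $f:\pm X\to\pm X'$. Since $-1\in E$, the set $f(X)$ is $X'$ up to signs. Each $\Omega_k\Omega_l\in E$ has the same matrix in the bases $X$ and $f(X)$. ∎

*Proof of* **(b)**. Choose adapted bases. Reordering a basis and changing signs affects neither the lattice nor the operators, so Lemmas 3 and 1 give isospectrality for each $H_z$.

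The union of $k$ copies of an adapted basis of $V$ is an adapted basis of $V^k$. The formula in Lemma 1 is multiplicative under direct sums, which gives the statement about powers.

If $rs=0$, then $\Omega(z)^2=-|z|^2$ in every basis. If $\{r,s\}=\{3,1\}$, then $E_0$ is the quaternion group, whose only subgroup not containing $-1$ is trivial. By $(*)$, every integral basis is then adapted. ∎

## 5. Distinguishing the manifolds

Let $r\equiv3\pmod4$. Then $\omega=P_1\cdots P_r$ is a symmetric involution commuting with every $\Omega_k$. Put
$$\sigma(V)=|\operatorname{tr}\omega|.$$
For a symmetric form or matrix, let $\operatorname{sgn}$ denote the number of positive squares minus the number of negative squares. By (1), $\sigma(V)$ is $|\operatorname{sgn}|$ of the form $\langle x,J_1\cdots J_ry\rangle$. So it does not depend on a basis. When $r=s$, we define $\sigma$ with the generators having $\varepsilon_k=1$ listed first.

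**Lemma 4.** *Let $V,V'$ each have signature $(r,s)$ or $(s,r)$, with any integral bases. If $M(V)$ and $M(V')$ have isomorphic fundamental groups, then $\sigma(V)=\sigma(V')$.*

*Proof.* The fundamental group $\Gamma$ has centre $\frac12\mathbb Z^d$, central quotient $\mathbb Z^n$, and commutator map $[x,y]$. So an isomorphism $\Gamma\cong\Gamma'$ gives $L\in GL_n(\mathbb Z)$ and $C\in GL_d(\mathbb Z)$ with
$$\Omega(z)=L^T\,\Omega'(Cz)\,L. \tag{4}$$
Put $q(z)=|\mu|^2-|\nu|^2$. By (3), $|\det\Omega(z)|=|q(z)|^{n/2}$. Hence $(q\circ C)^2=q^2$ as polynomials, and $q\circ C=\pm q$.

Suppose first that $q\circ C=q$. Call $\mathbf z=(z_1,\dots,z_r)$ a *frame* if the vectors $z_i\in\mathbb R^d$ are $q$-orthogonal and $q(z_i)=1$. Define the invertible matrix
$$\Phi(\mathbf z)=\Omega(z_1)\,\Omega(z_2)^{-1}\,\Omega(z_3)\cdots\Omega(z_{r-1})^{-1}\,\Omega(z_r).$$
By (4), $\Phi(\mathbf z)=L^T\Phi'(C\mathbf z)L$.

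Write $J_z=\sum z_kJ_k$. By (1), $\Phi(\mathbf z)$ is a fixed sign times $J_{z_1}\cdots J_{z_r}\tau$, and the $J_{z_i}$ anticommute. So reversing the frame multiplies $\Phi$ by $(-1)^{r(r-1)/2}=-1$. Transposing $\Phi$ reverses the frame and contributes a further sign $(-1)^r=-1$. Thus $\Phi(\mathbf z)$ is symmetric. Since it is invertible, $\operatorname{sgn}\Phi$ is constant along paths of frames.

Every frame can be joined to $(\pm e_1,e_2,\dots,e_r)$. Indeed, shrink the $\nu$-components linearly to zero. This keeps the Gram matrix of $q$ positive definite, so Gram–Schmidt gives a path of frames. Then rotate within $\mathbb R^r$. At the endpoint $\Phi=\pm\omega$. Therefore
$$\sigma(V)=|\operatorname{sgn}\Phi(\mathbf z)|=|\operatorname{sgn}\Phi'(C\mathbf z)|=\sigma(V').$$

If $q\circ C=-q$, then $r=s$. Interchange the two blocks of generators of $V'$ and apply the same argument. It gives $\sigma(V)=|\operatorname{tr}Q_1'\cdots Q_r'|$, which is zero because this product anticommutes with $\tau'$. By symmetry, $\sigma(V')=0$ too. ∎

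*Proof of* **(d)**. In signature $(r,s)$, $\omega$ commutes with $\tau$, so its nonzero eigenspaces are admissible modules. On a minimal $V$ this forces $\omega=\pm1$. Negating the form negates $\tau$, every $\Omega_k$, and $\omega$. Hence
$$\sigma(V^{k-j}\oplus\overline V^{\,j})=(k-2j)\dim V\qquad(0\le j\le k/2).$$
These values are distinct, and Lemma 4 applies. ∎

*Proof of* **(c)**. We have just seen that $\sigma(V)=\dim V$. On $U$, $\omega$ anticommutes with $\tau$, so $\sigma(U)=0$. By Lemma 4, it remains only to compare dimensions. Note that $s\ge1$.

In signature $(r,s)$, the space $W=\ker(\tau-1)$ has dimension $n/2$. The $P_i$ and the $Q_jQ_s$ with $j<s$ make it a $\mathrm{Cl}_r\otimes\mathrm{Cl}_{s-1}$-module. Conversely, take such a module $W$, with generators $p_i,q_j$ made orthogonal by averaging. The relations of §2 hold on $W\oplus W$ for
$$\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad P_i=\begin{pmatrix}p_i&0\\0&p_i\end{pmatrix},\quad Q_j=\begin{pmatrix}0&q_j\\q_j&0\end{pmatrix}\ (j<s),\quad Q_s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
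So $\frac12\dim V$ and $\frac12\dim U$ are the least dimensions of nonzero modules over $\mathrm{Cl}_r\otimes\mathrm{Cl}_{s-1}$ and $\mathrm{Cl}_{r-1}\otimes\mathrm{Cl}_s$, respectively.

Write $\mathbb K(m)$ for the algebra of $m\times m$ matrices over $\mathbb K$. By [13, I.4], $\mathrm{Cl}_{k+8}\cong\mathrm{Cl}_k\otimes\mathbb R(16)$, and $\mathrm{Cl}_0,\dots,\mathrm{Cl}_7$ are
$$\mathbb R,\ \ \mathbb C,\ \ \mathbb H,\ \ \mathbb H^2,\ \ \mathbb H(2),\ \ \mathbb C(4),\ \ \mathbb R(8),\ \ \mathbb R(8)^2 .$$
We may therefore reduce $r$ and $s$ modulo $8$. Equal residues give isomorphic algebras. Up to interchanging $r$ and $s$, the remaining cases are as follows.

| $(r,s)$ | $\mathrm{Cl}_r\otimes\mathrm{Cl}_{s-1}$ | $\mathrm{Cl}_{r-1}\otimes\mathrm{Cl}_s$ | least module dimension, for both |
|---|---|---|---|
| $(3,1)$ | $\mathbb H^2$ | $\mathbb C(2)$ | $4$ |
| $(3,2)$ | $\mathbb C(2)^2$ | $\mathbb R(4)$ | $4$ |
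| $(3,7)$ | $\mathbb H(8)^2$ | $\mathbb H(8)^2$ | $32$ |
| $(7,5)$ | $\mathbb H(16)^2$ | $\mathbb C(32)$ | $64$ |
| $(7,6)$ | $\mathbb C(32)^2$ | $\mathbb R(64)$ | $64$ |

This completes the proof of the theorem. ∎

**Remark.** In (c) and (d), the integral basis $X$ of $V$ may be prescribed arbitrarily. By minimality, $\pm X$ is a single $F$-orbit. Since the odd monomial $\omega$ acts as $\pm1$, it is a single $E$-orbit. Its stabilizers in $E$ thus have order $|E|/(2n)$, whatever the basis. Enlarge one of them to a maximal $S$. By Lemma 2, $S$ has that same order, so $X$ is already adapted to $S$.

## 6. The choice of bases cannot be omitted

This section is not needed for the proof of the theorem.

**Proposition.** *A minimal module of signature $(3,7)$ has two integral bases whose manifolds have different sub-Laplace spectra and different Laplace spectra. At most one of them is therefore isospectral to a given manifold of signature $(7,3)$.*

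*Proof.* Here $n=64$. Let $S_1$ be generated by the commuting involutions
$$Q_1Q_2Q_3Q_4,\qquad Q_1Q_2Q_5Q_6,\qquad Q_1Q_3Q_5Q_7.$$
Their supports span a $3$-dimensional isotropic subspace of the nondegenerate $6$-dimensional space of even-weight vectors in $\mathbb F_2^7$. So $-1\notin S_1$, and an element of $E_0$ commuting with $S_1$ lies in $\pm S_1$ or in some $\pm P_iP_jS_1$ with $i\ne j$. Elements of the latter kind square to $-1$, so $S_1$ is maximal.

Let $S_2\subset E_0$ be maximal among the subgroups that contain the involution $P_1P_2Q_1Q_2$ and omit $-1$. We compare bases adapted to $S=S_1$ and to $S=S_2$.

By (a) and (3), only components with $|\mu|^2=|\nu|^2=m>0$ can differ. For such $z$, the operator $R=P(\mu)Q(\nu)/m$ is an orthogonal involution exchanging the eigenspaces $V_\pm$ of $\tau$. By (2),
$$\mathbb Z^{64}\cap\ker\Omega(z)=\{x+Rx:\ x\in\mathbb Z^{64}\cap V_+,\ Rx\in\mathbb Z^{64}\}.$$
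The vectors $x$ occurring here form a sublattice of some finite index $I_z$ in $\mathbb Z^{32}$. As $t\to\infty$, the lattice sum in (a) is asymptotic to $(\pi t)^{16}/I_z$, so
$$\operatorname{tr}e^{-tH_z}\sim\frac{(4m)^8}{I_z}\,e^{-64\pi\sqrt m\,t}.$$
Thus the lowest eigenvalue of $H_z$ is $64\pi\sqrt m$, with multiplicity $(4m)^8/I_z$.

We count the eigenvalue $64\pi\sqrt2$. Components with $m\ge3$ do not contribute. For $m=1$ the matrix $R$ is integral, so these components have the same spectrum for both bases.

For $m=2$ there are indices $i\ne j$ and $k\ne l$ with
$$2R\equiv P_iQ_k(1+g)(1+h)\pmod 2,\qquad g=P_iP_j,\quad h=Q_kQ_l.$$
The group $\pm S$ is normal in $F$, so it is the stabilizer in $E_0$ of every pair $\{\pm X_a\}$. It contains neither $g$ nor $h$, since they square to $-1$. There are two cases.

- If $gh\in\pm S$, then $(1+g)(1+h)\equiv(1+g)^2\equiv0\pmod2$. Hence $I_z=1$.
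- Otherwise $g$ and $h$ split the $32$ pairs $\{\pm X_a\}$ in $V_+$ into eight orbits of size four. The vector $Rx$ is integral exactly when $x$ has even coordinate sum on each orbit. Hence $I_z=2^8$.

The first case occurs for $S_2$ and never for $S_1$. So $64\pi\sqrt2$ has larger multiplicity in the sub-Laplace spectrum for $S_2$. The same count applies to the Laplace eigenvalue $64\pi\sqrt2+32\pi^2$. ∎

The discrepancy with [1] arises in case (2) of its §6.1. There the integer points of $\ker\Omega(z)$ are identified with the image of $\mathbb Z^{n/2}$ under a linear parametrization of the kernel, but that image can be a proper sublattice. Part (a) gives the corrected formula. It also has $2\pi t$ where [1, §6] has $4\pi t$, a difference that does not affect isospectrality.
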